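\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Semiflows with nested invariant cones]{On semiflows with nested invariant cones in a Banach space: recurrence and Morse--Smale type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study smooth dissipative semiflows that preserve a nested family of cones whose ranks increase by at most two. Every recurrent orbit is shown to be stationary or periodic. The semiflow is Morse--Smale if and only if these orbits are hyperbolic and no orbit joins two equilibria of the same index. No projection to a plane is assumed, and the bound two is optimal. As an application, Morse--Smale systems are open and dense among the monotone cyclic feedback systems with delay of Mallet-Paret and Sell.
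\end{abstract}
\maketitle

\section{Introduction}

Morse--Smale systems are the simplest structurally stable dynamical systems. Their recurrence consists of finitely many hyperbolic equilibria and periodic orbits, and their invariant manifolds meet transversally. Peixoto \cite{Pe} proved that they are dense among flows on closed orientable surfaces. This fails in dimension three. Nevertheless, several classes of equations in high or infinite dimension behave like planar flows, because the number of sign changes of a difference of two solutions cannot increase. Poincar\'e--Bendixson theorems of this kind hold for parabolic equations on the circle \cite{FM} and for monotone cyclic feedback systems, without delay \cite{MSm} and with delay \cite{MS2}.

The vectors with a bounded number of sign changes form a cone of finite rank in the sense of \cite{KLS,FO2}. Tere\v{s}\v{c}\'ak \cite{Te} accordingly introduced abstract systems with \emph{nested invariant cones}. He assumed in addition that a fixed linear map to $\R^2$ does not vanish on a difference of solutions which stays between two consecutive cones. Under a weaker form of this hypothesis, Cheng, Zhang and Zhou \cite{CZZ} recently embedded the components of the Birkhoff center in the plane and proved that the entropy is zero. For smooth systems, we show that a condition on the ranks suffices (see Theorem \ref{T1}).

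\vskip 3mm
\noindent{\bf Theorem A.} {\it Let a smooth dissipative semiflow satisfy the cone conditions {\rm C1)--C4)} of Section \ref{S2}, so that consecutive ranks differ by at most two. Then every recurrent orbit in its attractor is stationary or periodic, and the topological entropy is zero.}
\vskip 3mm

The Morse--Smale property has so far been established one class of equations at a time. For parabolic equations on an interval, transversality is due to Henry \cite{He} and Angenent \cite{An}, and in the time-periodic case to Chen, Chen and Hale \cite{CCH}. On the circle, Czaja and Rocha \cite{CR} proved transversality for periodic orbits, and Joly and Raugel \cite{JR1,JR2} proved that the Morse--Smale property is generic. For cyclic systems of ordinary differential equations, see Fusco and Oliva \cite{FO1}, Wang and Zhou \cite{WZ}, Percie du Sert \cite{PS}, and Cheng and Zhou \cite{CZ}. The corresponding question for general systems with nested cones is described as largely open in \cite[Section 1]{CZZ}. Our main result answers it (see Theorem \ref{T2}).

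\vskip 3mm
\noindent{\bf Theorem B.} {\it Under the hypotheses of Theorem A,
\begin{itemize}
\item[(i)] a connection between hyperbolic equilibria or periodic orbits is transversal, unless it joins two equilibria whose indices are equal and are not the rank of one of the cones;
\item[(ii)] the semiflow is Morse--Smale if and only if all equilibria and periodic orbits are hyperbolic and there is no such exceptional connection.
\end{itemize}}
\vskip 3mm

The bound two cannot be raised: every dissipative flow in $\R^3$ preserves the cones $\{0\}$ and $\R^3$, and some of these flows are robustly chaotic.

Our principal application concerns the delay systems of Mallet-Paret and Sell \cite{MS1,MS2},
\begin{equation}\label{E:delay}
\dot x^j(t)=f^j\big(x^{j-1}(t),x^j(t),x^{j+1}(t)\big),\quad 0\le j\le N,\qquad x^{N+1}(t):=x^0(t-1).
\end{equation}
Here $f^0$ does not depend on its first argument and, for a fixed $\delta\in\{1,-1\}$,
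\begin{equation}\label{E:sign}
\partial_1f^j\ge0,\qquad \partial_3f^j>0\ \ (j<N),\qquad \delta\,\partial_3f^N>0 .
\end{equation}
The case $N=0$ is the scalar equation with monotone feedback, for instance Wright's equation. Unidirectional monotone loops with several delays reduce to \eqref{E:delay} by shifts of time and changes of sign. We prove the following (see Theorem \ref{T3}).

\vskip 3mm
\noindent{\bf Theorem C.} {\it For every $N\ge0$, either sign $\delta$ and every $r\ge2$, the Morse--Smale property is $C^r$-open and dense among dissipative systems \eqref{E:delay}--\eqref{E:sign}.}
\vskip 3mm

For these systems, Theorem A is contained in \cite{MS2}. For the scalar equation with negative feedback, connecting orbits and Morse--Smale attractors are studied by L\'opez-Nieto \cite{LN}, and we claim no novelty for transversality in that case. We know of no earlier generic Morse--Smale theorem for \eqref{E:delay}.

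The method comes from Lian and Wang \cite{LW}. They showed that a cocycle which maps a cone of rank $k$ uniformly into its interior contracts an angle index, and hence has a dominated splitting, although the cone is not convex. Over a compact base, such splittings go back to \cite{Te}. We apply this idea to the cocycle that propagates differences of solutions, over the space of \emph{pairs} of points of the attractor. The required uniformity is not assumed, but is proved on a compact set of directions. Two consecutive splittings then define a plane bundle over the space of pairs. This bundle is stably trivial, and the vanishing of its second Stiefel--Whitney class takes the place of the Jordan curve theorem. This is how the planar projection is avoided. The comparison of indices in Section \ref{S5} and the perturbation scheme in Section \ref{S6} follow the pattern of \cite{FO1,CR,JR1,JR2}.

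Section \ref{S2} contains the hypotheses and the precise statements. The splittings are constructed in Section \ref{S3}. Theorems A, B and C are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. The Appendix states the standard results that we use.

\section{Settings and Main Results}\label{S2}

\subsection{Settings}

\subsubsection{Semiflows}
Let $(X,|\cdot|)$ be a real Banach space and $\Phi_t$ a continuous semiflow on an open subset of $X$. We assume that each $\Phi_t$ is $C^1$, and that $(t,x)\mapsto\Phi_tx$ is $C^1$ for $t>1$. Let $\A$ be a compact invariant set that attracts a neighborhood of itself. Put $B=\A\times\A$ and $\sigma^t(x,y)=(\Phi_tx,\Phi_ty)$.

\begin{itemize}
\item[{\bf C1)}] There is a linear cocycle $T^t(p)\in L(X)$, $t\ge0$, $p\in B$, over $\sigma^t$ such that
\[
T^t(x,y)(x-y)=\Phi_tx-\Phi_ty,\qquad T^t(x,x)=D\Phi_t(x).
\]
Each $T^t(p)$ is injective, $(t,p,v)\mapsto T^t(p)v$ is continuous, and the set $\{T^1(p)v: p\in B,\ |v|\le1\}$ is relatively compact.
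\end{itemize}

For a differential equation, $T^t(x,y)$ is obtained by averaging the derivative of the nonlinearity between the two solutions. By injectivity, $\Phi$ is a flow on $\A$. Its velocity $\dot x$ is continuous on $\A$ and vanishes only at equilibria.

A \emph{solution along $p$} is a function with $w(t+s)=T^s(\sigma^tp)w(t)$ for $s\ge0$. It is \emph{entire} if it is defined on $\R$. A nonzero solution never vanishes. Differences of orbits in $\A$, and their velocities, are bounded entire solutions.

\subsubsection{Nested $k$-cones}
Let $\K$ be a set of nonnegative integers containing $0$, which is either infinite or has largest element $\dim X$.

\begin{itemize}
\item[{\bf C2)}] For $k\in\K$ there is a closed set $C_k\subset X$ with $\R C_k\subset C_k$. It contains a subspace $W_k$ of dimension $k$ and meets a closed subspace $L_k$ of codimension $k$ only in $0$. Moreover, $C_j\subset C_k$ for $j<k$.
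\item[{\bf C3)}] $T^t(p)C_k\subset C_k$ for all $t\ge0$. For each $p\in B$ and $v\in C_k\setminus\{0\}$ there is $t\ge0$ such that $T^t(p')v'\in C_k$ for all $(p',v')$ near $(p,v)$.
\item[{\bf C4)}] Consecutive elements of $\K$ differ by at most $2$.
\end{itemize}

Thus $C_0=\{0\}$. The second part of C3) holds if $T^t(p)v\in\operatorname{int}C_k$ for some $t$, which may depend on $p$ and $v$. We write $k^-$ for the predecessor of $k$ in $\K$. The \emph{level} of $v$ is the least $k$ with $v\in C_k$. It is nonincreasing along solutions.

\subsubsection{Critical elements}
A \emph{critical element} $\gamma$ is an equilibrium or a periodic orbit in $\A$. Its multipliers are the eigenvalues of $D\Phi_\tau(z)$, where $z\in\gamma$ and $\tau$ is the minimal period ($\tau=1$ for an equilibrium). If $\gamma$ is hyperbolic, let $i(\gamma)$ be the number of multipliers outside the unit circle. Put $d(\gamma)=i(\gamma)$ for an equilibrium and $d(\gamma)=i(\gamma)+1$ for a periodic orbit.

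A \emph{connection} from $\gamma^-$ to $\gamma^+$ is an orbit in $W^u(\gamma^-)\cap W^s(\gamma^+)$ other than $\gamma^\pm$. We allow $\gamma^-=\gamma^+$. The connection is \emph{transversal} if $W^u(\gamma^-)$ is transversal to $W^s_{\rm loc}(\gamma^+)$ along it. A hyperbolic equilibrium $\zeta$ is \emph{exceptional} if $i(\zeta)\notin\K$. A connection is \emph{exceptional} if it joins two exceptional equilibria of the same index.

We call $\Phi$ \emph{Morse--Smale} on $\A$ if the chain recurrent set of $\Phi|_\A$ is a finite union of hyperbolic critical elements and all connections are transversal.

\subsection{Main Results}

\begin{theorem}\label{T1}
Assume {\rm C1)--C4)}. If $x\in\A$ and $x\in\omega(x)$, then $x$ belongs to a critical element. The topological entropy of $\Phi|_\A$ is zero.
\end{theorem}

\begin{theorem}\label{T2}
Assume {\rm C1)--C4)}.
\begin{itemize}
\item[(i)] A connection between hyperbolic critical elements $\gamma^-$ and $\gamma^+$ is transversal if and only if it is not exceptional. In that case
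\begin{equation}\label{E:height}
i(\gamma^+)+d(\gamma^+)<i(\gamma^-)+d(\gamma^-).
\end{equation}
\item[(ii)] $\Phi$ is Morse--Smale on $\A$ if and only if all critical elements are hyperbolic and there is no exceptional connection.
\end{itemize}
\end{theorem}

The phase space of \eqref{E:delay} is $X=C(I)$, where $I=[-1,0]\cup\{1,\dots,N\}$. The state $x_t$ is given by $x_t(s)=x^0(t+s)$ for $s\in[-1,0]$ and $x_t(j)=x^j(t)$ for $j\ge1$. Let $f\in C^r$, $r\ge2$, satisfy \eqref{E:sign} and have a compact global attractor. Fix an open ball $U\subset X$ containing the attractor, and $R$ such that $|x^j|<R-1$ for all solutions starting in $\overline U$.

For $g\in\mathcal P=C^r([-R,R]^2)^{N+1}$, replace $f^j$ by $f^j+g^j(x^j,x^{j+1})$. If $g$ lies in a small ball $\mathcal O$ about $0$, then \eqref{E:sign} holds on $[-R,R]^3$. Solutions starting in $\overline U$ then keep $|x^j|<R$ and are attracted by a compact invariant set $\A_g\subset U$.

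\begin{theorem}\label{T3}
Conditions {\rm C1)--C4)} hold on $\A_g$ for every $g\in\mathcal O$. The set of $g$ for which the system is Morse--Smale on $\A_g$ is open and dense in $\mathcal O$.
\end{theorem}

\begin{remark}
By Oliva's theorem \cite{Ol,HMO}, these Morse--Smale systems are structurally stable on their attractors.
\end{remark}

\begin{remark}
Theorem \ref{T2} also applies without any coupling structure. Suppose that $\K$ satisfies C4), with largest element $n$. For $0<k<n$, let $C_k=\{v:q_k(v,v)\ge0\}$ be nested cones in $\R^n$, where $q_k$ is a nondegenerate symmetric form with $k$ positive squares. Consider the $C^r$ vector fields $f$, $r\ge1$, that point strictly into a closed ball $D$ and satisfy
\[
q_k(v,Df(x)v)>0\quad\text{whenever } x\in D,\ v\ne0,\ q_k(v,v)=0 .
\]
This condition is open and passes to averages of $Df$, so C1)--C4) hold. By the Kupka--Smale theorem and Theorem \ref{T2}, Morse--Smale fields are dense in this class.
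\end{remark}

\section{Properties of nested $k$-cones}\label{S3}

\subsection{Focusing and contraction}
Fix $k\in\K$, $k\ge1$, and write $C,W,L$ for $C_k,W_k,L_k$. Let $P=P_k$ be the projection onto $W$ along $L$. It is injective on every subspace contained in $C$. By C3) and compactness, for every compact $K\subset C\setminus\{0\}$ there are $m\in\mathbb N$ and $\rho\in(0,1)$ such that
\begin{equation}\label{E:focus}
T^m(p)(v+h)\in C\qquad\text{for } p\in B,\ v\in K,\ |h|\le\rho|v| .
\end{equation}
The next two lemmas produce one compact set which the directions of all solutions in $C$ eventually enter. On that set, \eqref{E:focus} plays the role of the strong focusing condition of \cite{LW}.

\begin{lemma}\label{L:lower}
There is $\theta\in(0,1]$ with the following property. For every compact $K\subset C\setminus\{0\}$ there is $c>0$ such that $|T^t(p)v|\ge c\,\theta^t$ for $p\in B$, $v\in K$ and $t\ge0$.
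\end{lemma}

\begin{proof}
Since $T^n(p)W\subset C$, the map $PT^n(p)$ is an automorphism of $W$, and
\[
\nu_n=\min\{|PT^n(p)w|:\ p\in B,\ w\in W,\ |w|=1\}>0 .
\]
Let $v\in K$ and $n\ge m$. Choose $w\in W$ with $T^n(p)(v-w)\in L$. If $|w|\le\rho|v|$, then \eqref{E:focus} puts this vector in $C\cap L$. So $v=w$, which contradicts $\rho<1$. Therefore
\begin{equation}\label{E:nu}
|PT^n(p)v|=|PT^n(p)w|\ge\rho|v|\,\nu_n .
\end{equation}
Apply this to the compact set $\{T^1(p)w:p\in B,\ w\in W,\ |w|=1\}$. We obtain $\theta\in(0,1]$ with $\nu_{n+1}\ge\theta\nu_n$ for large $n$. Now \eqref{E:nu} proves the lemma for integer $t$. For real $t$, replace $K$ by $\{T^s(p)v:0\le s\le1,\ p\in B,\ v\in K\}$.
\end{proof}

A solution $w$ makes a \emph{good step} at $t$ if $w(t)\in C\setminus\{0\}$ and $|w(t+1)|\ge\frac\theta2|w(t)|$. By Lemma \ref{L:lower}, solutions starting in a compact subset of $C\setminus\{0\}$ make a good step within a uniformly bounded time.

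\begin{lemma}\label{L:Gamma}
There is a compact set $\Gamma$ of unit vectors of $C$ such that, if $w$ makes a good step at $t$, then $w(s)/|w(s)|\in\Gamma$ for all $s\ge t+1$.
\end{lemma}

\begin{proof}
After a good step at $t$, the vector $w(t+1)/|w(t+1)|$ has the form $T^1(p)v$ with $|v|\le2/\theta$. By C1), it lies in a fixed compact set $K_0$ of unit vectors of $C$. Solutions starting in $K_0$ make a good step within some time $n_0$. We may therefore take for $\Gamma$ the set of normalized vectors $T^s(p)v$ with $p\in B$, $v\in K_0$ and $0\le s\le n_0+1$.
\end{proof}

We call $w$ \emph{focused} at $s$ if $w(s)/|w(s)|\in\Gamma$. From now on, $m$ and $\rho$ are the constants in \eqref{E:focus} for $K=\Gamma$. For two solutions along the same point, this gives
\begin{equation}\label{E:sep}
u\text{ focused at }s,\quad v(s+m)\notin C\quad\Longrightarrow\quad |u(s)-v(s)|>\rho|u(s)| .
\end{equation}

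The following lemma is a one-sided version of the contraction of the angle index in \cite{LW}. The values of $a$ for which $u+av$ is known to lie in the cone grow geometrically with time.

\begin{lemma}\label{L:contr}
There are $M\ge1$ and $\lambda\in(0,1)$ with the following property. Let $u$ and $v$ be solutions along the same point, with $u$ focused on $[0,\infty)$ and $v(t+m)\notin C$. Then
\[
\frac{|v(t)|}{|v(0)|}\le M\lambda^t\,\frac{|u(t)|}{|u(0)|}.
\]
\end{lemma}

\begin{proof}
Normalize $|u(0)|=|v(0)|=1$ and put $w_a=u+av$ for $a>0$. Let $0\le s\le t$, so that $v(s+m)\notin C$. By \eqref{E:sep},
\begin{equation}\label{E:w1}
|w_a(s)|\ge\rho|u(s)| .
\end{equation}
If $w_a$ is focused at $s$, then \eqref{E:sep} applied to $w_a$ and $av$ also gives
\begin{equation}\label{E:w2}
|w_a(s)|\le\rho^{-1}|u(s)|,\qquad a|v(s)|\le2\rho^{-1}\min\{|u(s)|,|w_a(s)|\}.
\end{equation}

We claim that there is an integer $n_1>m$, independent of $u,v,t$, such that
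\[
w_a(s+m)\in C,\qquad |w_a(s)|\le2\rho^{-1}|u(s)|,\qquad s+n_1\le t
\]
together imply that $w_a$ is focused on $[s+n_1,\infty)$. Indeed, if there is no good step at the times $s+m,\dots,s+n_1-1$, then $|w_a(s+n_1)|\le c_1(\theta/2)^{n_1}|u(s)|$ with a uniform constant $c_1$. But \eqref{E:w1} and Lemma \ref{L:lower} give $|w_a(s+n_1)|\ge\rho c\,\theta^{n_1}|u(s)|$. These estimates are incompatible for large $n_1$, and the claim follows from Lemma \ref{L:Gamma}.

Put $a_j=\rho(1+\rho^2/2)^j$. We show that $w_{a_j}$ is focused on $[(j+1)n_1,\infty)$ whenever $(j+1)n_1\le t$. For $j=0$, use \eqref{E:focus} and the claim with $s=0$. For the inductive step take $s=(j+1)n_1$. By \eqref{E:w2},
\[
|w_{a_{j+1}}(s)-w_{a_j}(s)|=\tfrac12\rho^2a_j|v(s)|\le\rho|w_{a_j}(s)| .
\]
Hence $w_{a_{j+1}}(s+m)\in C$ and $|w_{a_{j+1}}(s)|\le2\rho^{-1}|u(s)|$, so the claim applies again.

For $t\ge n_1$, take $j=\lfloor t/n_1\rfloor-1$. Then \eqref{E:w2} gives $|v(t)|\le2\rho^{-1}a_j^{-1}|u(t)|$, as required. For $t<n_1$, use Lemma \ref{L:lower}.
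\end{proof}

\subsection{Dominated splittings over pairs}
Let $E_k(p)$ consist of $0$ and the values $w(0)$ of the entire solutions along $p$ that are focused at all times. Let $F_k(p)$ consist of $0$ and the vectors $v$ with $T^t(p)v\notin C_k$ for all $t\ge0$. In particular, set $E_0=\{0\}$ and $F_0=X$.

\begin{prop}\label{P:split}
For $k\in\K$, $k\ge1$, the following hold.
\begin{itemize}
\item[(a)] $X=E_k(p)\oplus F_k(p)$ is an invariant splitting into closed subspaces, $\dim E_k(p)=k$, and
\[
\|T^t(p)|_{F_k(p)}\|\,\|(T^t(p)|_{E_k(p)})^{-1}\|\le M\lambda^t .
\]
\item[(b)] The set $\{(p,v):v\in E_k(p),\ |v|=1\}$ is compact, and $(P_k|_{E_k(p)})^{-1}$ depends continuously on $p$.
\item[(c)] Every bounded entire solution that stays in $C_k$ lies in $E_k$. Also, $E_j(p)\subset E_k(p)$ for $j<k$.
\end{itemize}
Moreover, there is $k^*\in\K$ such that every bounded entire solution stays in $C_{k^*}$.
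\end{prop}

\begin{proof}
Along a focused solution, $|w(s+1)|/|w(s)|$ is bounded above and below. A diagonal argument therefore gives the following compactness property.
\begin{itemize}
\item[$(*)$] If $w_n$ is a solution along $p_n\to p$ that is focused on $[-n,n]$, and $|w_n(0)|=1$, then a subsequence converges pointwise to an entire focused solution along $p$.
\end{itemize}

(a) For large $n$, the nonzero solutions along $p$ with $w(-2n)\in W$ are focused on $[-n,n]$. Choose an Auerbach basis of their values at time $0$ and apply $(*)$. This yields a $k$-dimensional space of entire solutions whose nonzero members are focused. Let $\hat E(t)$ be the space of their values at time $t$.

Given $v\in X$ and $n\ge m$, choose $e_n\in\hat E(0)$ with $T^n(p)(v-e_n)\in L$. Either $v=e_n$, or the solution starting at $v-e_n$ stays outside $C$ up to time $n$. In both cases $|e_n|\le|v|/\rho$, by \eqref{E:sep}. Let $e$ be a limit point of $(e_n)$. By C3), $v-e\in F_k(p)$. Thus $X=\hat E(0)+F_k(p)$.

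By Lemma \ref{L:contr}, $F_k(p)$ is contained in the linear space of all $v$ with
\[
|T^t(p)v|=o\big(\min\{|T^t(p)e|:\ e\in\hat E(0),\ |e|=1\}\big)\qquad(t\to\infty).
\]
That space meets $\hat E(0)$ only in $0$, so it equals $F_k(p)$. The projection onto $\hat E(0)$ along $F_k(p)$ has norm at most $1/\rho$. The same statements hold at every time.

Let $w$ be any entire focused solution along $p$. Split $w(-n)$ along $\hat E(-n)\oplus F_k(\sigma^{-n}p)$ and apply Lemma \ref{L:contr} with $u=w$. The $F_k$-component of $w(0)$ is then at most $M\lambda^n(1+1/\rho)|w(0)|$ in norm, for every $n$. Hence $E_k(p)=\hat E(0)$. The estimate in (a) is Lemma \ref{L:contr}.

(b) Compactness follows from $(*)$. Since $|Pv|$ is bounded below on $\Gamma$, it implies the continuity.

(c) A nonzero bounded entire solution in $C_k$ makes good steps at arbitrarily negative times, since otherwise it would grow backwards at least like $2^{|t|}$. So it is focused. A nonzero solution in $E_j$ has its directions in a compact subset of $C_k\setminus\{0\}$, so it also makes good steps at arbitrarily negative times.

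For the last assertion we may suppose that $\K$ is infinite. By C1), there is $n_2$ such that each $T^1(p)$ maps the unit ball into $n_2$ balls of radius $1/2$. Then each $T^n(p)$ maps it into $n_2^n$ balls of radius $2^{-n}$. Suppose that a bounded entire solution $w$ along $p$ is outside $C_k$ at some time, which we may take to be $m$. By Lemma \ref{L:contr}, every nonzero solution $u$ in $E_k$ satisfies
\[
\frac{|u(0)|}{|u(-n)|}\ge M^{-1}\lambda^{-n}\frac{|w(0)|}{|w(-n)|}\ge1
\]
for large $n$. So the unit ball of $E_k(p)$ is covered by $n_2^n$ balls of radius $2^{-n}$. Comparing $k$-dimensional volumes gives $k\le\log_2n_2$.
\end{proof}

For $k\in\K$, $k\ge1$, define
\[
\G_k=\{(p,v):\ v\in E_k(p)\cap F_{k^-}(p),\ |v|=1\}.
\]
These sets are disjoint. They are compact by Proposition \ref{P:split}(b) and C3). If a bounded entire solution along $p$ has level $k$ at all times, then $(p,w(0)/|w(0)|)\in\G_k$.

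\begin{lemma}\label{L:level}
If $x\ne y$ and $(x,y)\in B$ is recurrent under $\sigma$, then the level of $\Phi_tx-\Phi_ty$ does not depend on $t$. This level is constant on every connected set of such pairs.
\end{lemma}

\begin{proof}
The level is at most $k^*$, and it equals some $k$ for all large $t$. Each value of the solution is a limit of values at large times, so it lies in the closed set $C_k$. Monotonicity gives the first assertion. The second holds because the finitely many compact sets $\G_k$, $k\le k^*$, are disjoint.
\end{proof}

\subsection{Solutions near critical elements}
Let $\gamma$ be a critical element, $z\in\gamma$, and list the multipliers as $|\mu_1|\ge|\mu_2|\ge\cdots$ with algebraic multiplicity. By Proposition \ref{P:split}(a), $E_k(z,z)$ is the real generalized eigenspace of $\mu_1,\dots,\mu_k$, and the spectral radius on $F_k(z,z)$ is less than $|\mu_k|$. The map $P_kT^t(z,z):E_k(z,z)\to W_k$ is invertible for $0\le t\le\tau$, so its determinant keeps its sign. Hence
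\begin{equation}\label{E:det}
\mu_1\cdots\mu_k>0\qquad(k\in\K).
\end{equation}

We say that $\sigma^tp$ \emph{tends to $\gamma$} if its distance from $\{(z,z):z\in\gamma\}$ tends to zero.

\begin{lemma}\label{L:asym}
Let $\gamma$ be hyperbolic, $k\in\K$, and $w$ a nonzero solution along $p$.
\begin{itemize}
\item[(a)] Suppose that $\sigma^tp$ tends to $\gamma$ as $t\to-\infty$. If $k\ge i(\gamma)$ and $w$ decays exponentially as $t\to-\infty$, then $w(t)\in C_k$ for all $t$. If $k\le d(\gamma)$ and $w$ lies in $E_k$, then $w(t)=O(e^{c|t|})$ as $t\to-\infty$, for every $c>0$.
\item[(b)] Suppose that $\sigma^tp$ tends to $\gamma$ as $t\to+\infty$. If $k\le d(\gamma)$ and $w$ decays exponentially as $t\to+\infty$, then $w(t)\notin C_k$ for all $t$. If $k\ge i(\gamma)$ and $w$ lies in $F_k$, then $w(t)=O(e^{ct})$ as $t\to+\infty$, for every $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first make two observations. Let $c>0$, $\sigma^{t_n}p\to(z,z)$ with $z\in\gamma$, and $w_n(s)=w(t_n+s)/|w(t_n)|$.

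(I) Suppose that $|w_n(s)|\le e^{cs}$ on $[-n,0]$. By C1), a subsequence converges to a nonzero solution along $(z,z)$ which decays exponentially backwards. The limit lies in the unstable eigenspace, hence in $C_k$ if $k\ge i(\gamma)$. By C3), there is then a fixed $t$ such that $w(t_n+t)\in C_k$ along a subsequence.

(II) Suppose that $w_n$ is focused for $C_k$ on $[-n,n]$ and $|w_n(s)|\le e^{-cs}$ on $[0,n]$. By $(*)$, there is a nonzero solution in $E_k(z,z)$ which decays exponentially forwards. Then $|\mu_k|<1$, so $k>d(\gamma)$.

For the first assertion of (a), take $c$ small, let $t_n$ maximize $e^{-ct}|w(t)|$ on $(-\infty,-n]$, and apply (I) to a subsequence. If the second fails for some $c$, choose $t_n\le-n$ at which $e^{ct}|w(t)|$ attains its maximum over $[t_n,0]$. Then (II) gives a contradiction.

If the first assertion of (b) fails, then $w$ is focused for large $t$. Take $c$ small, let $t_n$ maximize $e^{ct}|w(t)|$ on $[2n,\infty)$, and apply (II). If the second fails for some $c$, choose $t_n\ge n$ at which $e^{-ct}|w(t)|$ attains its maximum over $[0,t_n]$. By (I), $w$ enters $C_k$, contrary to the definition of $F_k$.
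\end{proof}

\section{Proof of Theorem A}\label{S4}

\begin{prop}\label{P:PB}
Let $u(t)=\Phi_tx$ be an orbit in $\A$ that is not a critical element. Suppose that all the vectors $u(t)-u(s)$, $t\ne s$, have the same level $k$. Then $x\notin\omega(x)$. Moreover, if $y\in\omega(x)$ is not periodic, then $\alpha(y)$ and $\omega(y)$ consist of equilibria.
\end{prop}

\begin{proof}
Let $\Lambda$ be the closure of the orbit and fix a point $z\in\Lambda$ which is not an equilibrium. Since $\G_k$ is closed, it contains $\big((y,y'),(y-y')/|y-y'|\big)$ for all distinct $y,y'\in\Lambda$. It therefore also contains $((z,z),\dot z/|\dot z|)$.

\smallskip\noindent\emph{Step 1: a stably trivial plane bundle.}
By Proposition \ref{P:split}(b), $E_{k^-}(p)$ has a basis depending continuously on $p\in B$. Its image under $P=P_k$ is a linearly independent family $b_1(p),\dots,b_{k^-}(p)$ in $W_k$. Extend the $b_j$ continuously to $X\times X$. They remain independent near $B$. Fix an inner product on $W_k$, and let $Q(p)$ be the orthogonal projection onto the orthogonal complement $H(p)$ of their span.

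If $(p,v)\in\G_k$, then $Q(p)Pv\ne0$, because $P$ is injective on $E_k(p)\supset E_{k^-}(p)$ and $v\notin E_{k^-}(p)$. By compactness, $|Q(p)Pv|$ is bounded below on $\G_k$. This persists under uniformly small changes of the $b_j$. Using a cutoff function, we may thus assume that the $b_j$ are constant on $O\times O$, for a small open ball $O$ about $z$.

The sum of $H$ and a trivial bundle is trivial. By the Whitney product formula \cite{MiS}, all its Stiefel--Whitney classes of positive degree vanish. By C4), $H$ has rank one or two. In the first case we add a trivial line bundle to it. The section
\[
S(y,y')=Q(y,y')P(y-y')
\]
satisfies, for some $c>0$,
\begin{equation}\label{E:S}
|S(y,y')|\ge c|y-y'|\qquad(y,y'\in\Lambda).
\end{equation}
On $O\times O$ it has the form $\pi(y-y')$ for a fixed linear map $\pi:X\to\R^2$.

\smallskip\noindent\emph{Step 2: a local section of the flow.}
Choose coordinates in which $\pi\dot z=(1,0)$, and write $\pi(y-z)=(\xi(y),\eta(y))$. After shrinking $O$, the derivative of $\xi$ along the flow exceeds $1/2$ on $\Lambda\cap O$. Choose a smaller concentric ball $O'$ such that $S$ is defined on $(\Lambda\cup O')^2$, and does not vanish when one argument is in $\Lambda\setminus O$ and the other is in $O'$. This is possible by \eqref{E:S} and compactness.

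For small $h>0$, \eqref{E:S} shows that
\[
\Sigma=\{y\in\Lambda\cap O:\ \xi(y)=0,\ |\eta(y)|\le h\}
\]
is a compact subset of $O'$ on which $\eta$ is injective. An orbit in $\Lambda$ meets $\Sigma$ at a discrete set of times. If it passes close to a point of $\Sigma$ with $|\eta|<h$, then it meets $\Sigma$ close to that point.

\smallskip\noindent\emph{Step 3: successive crossings are monotone.}
Let $t_1<t_2<t_3$ be consecutive times at which $u$ meets $\Sigma$. The numbers $\eta_j=\eta(u(t_j))$ are distinct. For small $\varepsilon>0$, form two closed curves in $X$: the curve $\beta_1$ consists of the arc $u([t_1,t_2])$ and the straight segment joining its ends, and $\beta_2$ consists of the arc $u([t_2+\varepsilon,t_3+\varepsilon])$ and the straight segment joining its ends. Both segments lie in $O'$. Pull back $H$ and $S$ to the torus that parametrizes $\beta_1\times\beta_2$. We count the zeros of $S$.

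The two arcs are disjoint, so by \eqref{E:S} there is no zero with both points on the arcs. At any other zero one point is on a segment. Then both points are in $O$, and the zero is an intersection of the projections under $\pi$. The two projected segments do not meet, since $\xi=0$ on the first and $\xi>0$ on the second.

The arc of $\beta_2$ meets $\Sigma$ only at time $t_3$. So it gives a zero with the segment of $\beta_1$ exactly when $\eta_3$ lies between $\eta_1$ and $\eta_2$.

As $\varepsilon\to0$, points of the arc of $\beta_1$ that give a zero with the segment of $\beta_2$ must approach $\Sigma$. Their times therefore approach $t_1$ or $t_2$. Just before $t_2$ we have $\xi\le0$, so there is no zero there. Just after $t_1$ there is a zero exactly when $\eta_1$ lies between $\eta_2$ and $\eta_3$.

In either case the intersection is unique and transversal. If $\eta_2$ is not between $\eta_1$ and $\eta_3$, then exactly one of the two cases occurs. A section of a plane bundle over the torus then has a single zero, which is nondegenerate. Hence the second Stiefel--Whitney class is nonzero, contrary to Step 1. Thus the values of $\eta$ at successive crossings are strictly monotone.

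\smallskip\noindent\emph{Step 4: conclusion.}
Suppose that $x\in\omega(x)$ and take $z=x$. The values of $\eta$ at the crossings with $t\ge0$ start at $0$, are strictly monotone, and accumulate at $0$. This is impossible.

Now let $y\in\omega(x)$, and let $z\in\alpha(y)\cup\omega(y)$ not be an equilibrium. Then $z\in\omega(x)$, so the crossings of $u$ converge to $z$. Hence $z$ is the only point of $\omega(x)\cap\Sigma$ with $|\eta|<h$. The orbit of $y$ meets this set infinitely often, so $y$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $x\in\omega(x)$ not belong to a critical element. The pairs $(\Phi_ax,x)$, $a>0$, are recurrent and form a connected set off the diagonal. By Lemma \ref{L:level}, all differences of distinct points of the orbit have the same level. This contradicts Proposition \ref{P:PB}. By Poincar\'e recurrence, every ergodic measure is now carried by a critical element. The variational principle gives zero entropy.
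\end{proof}

\section{Proof of Theorem B}\label{S5}

\subsection{Nonexceptional critical elements}

\begin{lemma}\label{L:trap}
Let $\gamma$ be a hyperbolic critical element which is not an exceptional equilibrium. Then there is no connection from $\gamma$ to itself, and every chain transitive subset of $\A$ that contains $\gamma$ equals $\gamma$.
\end{lemma}

\begin{proof}
Write $i=i(\gamma)$. If $\gamma$ is periodic, its velocity is an eigenvector for $\mu_{i+1}=1$. So the level of the velocity is the least element of $\K$ exceeding $i$. By Lemma \ref{L:level} and the compactness of the sets $\G_k$, all differences of distinct points of $\gamma$ have this same level.

We construct a closed forward invariant set $Z\subset\A$ with three properties:
\begin{itemize}
\item[1)] $W^u(\gamma)\subset Z$;
\item[2)] $Z\cap W^s(\gamma)=\gamma$;
\item[3)] each point of $Z\setminus\gamma$ has a neighborhood in $\A$ which some $\Phi_t$ maps into $Z$.
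\end{itemize}
For $x$ in $W^u(\gamma)$ or $W^s(\gamma)$, let $z_0\in\gamma$ denote its asymptotic phase (Lemma \ref{A:hyp}).

If $i\in\K$, put
\[
Z=\{x\in\A:\ x-z\in C_i\text{ for some }z\in\gamma\}.
\]
Property 1) follows from Lemma \ref{L:asym}(a), and 3) from C3). Let $x\in W^s(\gamma)\setminus\gamma$. Then $x-z_0\notin C_i$ by Lemma \ref{L:asym}(b). If $x-z\in C_i$ for another $z\in\gamma$, then letting time tend to infinity through multiples of the period gives $z_0-z\in C_i$. But this vector has level greater than $i$. This proves 2).

If $i\notin\K$, then $\gamma$ is periodic and $i+1=d(\gamma)\in\K$ by C4). Put
\[
Z=\{x\in\A:\ x-z\in C_{i+1}\text{ for all }z\in\gamma\}.
\]
Then $\gamma\subset Z$. Let $x\in W^u(\gamma)$. By Lemma \ref{L:asym}(a), $x-z_0\in C_{i+1}$. For $z\ne z_0$, we have $\Phi_{-n\tau}x-z\to z_0-z\in C_{i+1}\setminus\{0\}$, so $x-z\in C_{i+1}$ by C3). This proves 1). Property 2) follows from Lemma \ref{L:asym}(b), and 3) from C3) and the compactness of $\gamma$.

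Properties 1) and 2) exclude a connection from $\gamma$ to itself.

Let $Z_0$ be the maximal invariant subset of $Z$. It is compact and contains $W^u(\gamma)$. Let $V_1$ be an open neighborhood of $\gamma$ such that backward orbits staying in $V_1$ lie in $W^u(\gamma)$. By 3), the compact set $Z_0\setminus V_1$ has a neighborhood $V_2$ in $\A$ which some $\Phi_t$ maps into $Z$. A backward orbit in $V_1\cup V_2$ either visits $V_2$ at arbitrarily negative times or eventually stays in $V_1$. In both cases it lies in $Z_0$.

By Lemma \ref{A:Conley}(b), a chain transitive set containing $\gamma$ lies in $Z_0$. By 2), it does not meet $W^s(\gamma)\setminus\gamma$. By Lemma \ref{A:Conley}(c), it equals $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of (i)]
Write $i^\pm=i(\gamma^\pm)$ and $d^\pm=d(\gamma^\pm)$. Along an exceptional connection, the tangent space of $W^u$ has dimension $i^-$, that of $W^s_{\rm loc}$ has codimension $i^-$, and both contain the velocity. So the connection is not transversal.

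Let $x$ lie on a nonexceptional connection. By Lemma \ref{L:trap}, $\gamma^-\ne\gamma^+$. All pairs in $\gamma^+\times\gamma^-$ are recurrent, so by Lemma \ref{L:level} their differences have a common level.

We claim that no $k\in\K$ satisfies $i^-\le k\le d^+$. Suppose otherwise, and let $z^\pm\in\gamma^\pm$ be the asymptotic phases of $x$. By Lemma \ref{L:asym}(a), $\Phi_tx-\Phi_tz^-\in C_k$ for all $t$. Letting $t\to+\infty$ shows that the common level is at most $k$. As $t\to-\infty$, the solution $\Phi_tx-\Phi_tz^+$ therefore accumulates at points of $C_k\setminus\{0\}$. By C3) it enters $C_k$, contrary to Lemma \ref{L:asym}(b). This proves the claim.

By C4), either $d^+<i^-$ or $d^+=i^-\notin\K$. In the second case one of $\gamma^\pm$ is periodic, since the connection is not exceptional. In both cases we obtain $i^+<d^-$ and \eqref{E:height}.

By C4) again, there is $k\in\K$ with $i^+\le k\le d^-$. Move $x$ along its orbit into $W^s_{\rm loc}(\gamma^+)$. Lemmas \ref{L:asym} and \ref{A:hyp} give
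\[
E_k(x,x)\subset T_xW^u(\gamma^-),\qquad F_k(x,x)\subset T_xW^s_{\rm loc}(\gamma^+).
\]
The spaces on the left span $X$, so the connection is transversal.
\end{proof}

\begin{proof}[Proof of (ii)]
Necessity follows from (i). Assume that all critical elements are hyperbolic and that there is no exceptional connection. By (i), all connections are transversal. By Theorem \ref{T1}, every nonempty compact invariant set contains a critical element, since it contains a minimal set.

Suppose that a chain transitive set $\Lambda\subset\A$ is not a critical element. By Lemma \ref{L:trap}, all its critical elements are exceptional equilibria. Choose one, $\zeta$, of least index $i$. By C4), $i-1$ and $i+1$ belong to $\K$. By Lemma \ref{A:Conley}(c), there is $x\in\Lambda\cap W^u(\zeta)\setminus\{\zeta\}$. The set $\omega(x)$ is not a single equilibrium, since by \eqref{E:height} that equilibrium would have index less than $i$.

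Let $\zeta'$ be any equilibrium in $\omega(x)$. By Lemma \ref{A:Conley}(c), there is $y\in\omega(x)\cap W^s(\zeta')\setminus\{\zeta'\}$. For $a>0$ consider
\[
w_a(t)=\Phi_{t+a}x-\Phi_tx .
\]
It decays exponentially as $t\to-\infty$, so it stays in $C_{i+1}$ by Lemma \ref{L:asym}(a). As $t\to+\infty$ it accumulates at $\Phi_ay-y$, which therefore lies in $C_{i+1}$. By Lemma \ref{L:asym}(b), $\Phi_ay-y$ lies in no $C_k$ with $k\le i(\zeta')$. Thus $i(\zeta')<i+1$, and so $i(\zeta')=i$.

It also follows that $\Phi_ay-y\notin C_{i-1}$. Since $C_{i-1}$ is closed and forward invariant, $w_a$ never enters it. So $w_a$ has level $i+1$ at all times, for every $a>0$.

By Proposition \ref{P:PB}, $\alpha(y)$ consists of equilibria. It is connected and equilibria are isolated, so it is a single equilibrium in $\omega(x)$. We have just shown that all these equilibria have index $i$. Hence the orbit of $y$ is an exceptional connection, a contradiction.

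Thus every chain transitive set is a critical element. If there were infinitely many critical elements, a sequence of distinct ones would converge in the Hausdorff metric. The limit would be chain transitive, hence a hyperbolic critical element. This is impossible, because such an element is an isolated invariant set. By Lemma \ref{A:Conley}(a), $\Phi$ is Morse--Smale.
\end{proof}

\section{Proof of Theorem C}\label{S6}

\subsection{Verification of the cone conditions}
For $\varphi\in C(I)\setminus\{0\}$, let $\operatorname{sc}(\varphi)$ be the number of its sign changes on the ordered set $I$. Let $V(\varphi)$ be the least integer $\ge\operatorname{sc}(\varphi)$ that is even if $\delta=1$ and odd if $\delta=-1$, with $V=\infty$ if $\operatorname{sc}=\infty$. We use the following result.

\begin{prop}[Mallet-Paret and Sell {\cite[Section 2]{MS1}}]\label{P:MS}
Let $x$ be a nonzero solution, for $t\ge0$, of a linear system of the form \eqref{E:delay} whose coefficients are continuous in $t$ and have the signs \eqref{E:sign}. Then $V(x_t)$ is nonincreasing. There is a constant $h>0$ such that, if $V(x_s)$ is finite and constant for $s\in[t-h,t]\subset[0,\infty)$, then
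\begin{itemize}
\item[(a)] $(x^j(t),x^{j+1}(t))\ne(0,0)$ for $0\le j\le N$;
\item[(b)] $V$ is constant on a neighborhood of $x_t$ in $C^1([-1,0])\times\R^N$.
\end{itemize}
\end{prop}

Fix $g\in\mathcal O$. The difference of two solutions in $\A_g$ satisfies such a linear system, whose coefficients are the partial derivatives of the nonlinearity averaged between the two solutions. Let $T^t(p)$ be its solution operator. Continuity and compactness in C1) are standard. If a solution of the linear system has $x_1=0$, then the equations for $j=0,\dots,N$ successively show that $x^1,\dots,x^{N+1}$ vanish on $[0,1]$. So $x_0=0$, and $T^t(p)$ is injective.

Take $\K=\{0,1,3,5,\dots\}$ if $\delta=1$ and $\K=\{0,2,4,\dots\}$ if $\delta=-1$. Then C4) holds. For $k\ge1$ in $\K$, put
\[
C_k=\{0\}\cup\{\varphi:\operatorname{sc}(\varphi)\le k-1\}=\{0\}\cup\{\varphi:V(\varphi)\le k-1\}.
\]
This closed cone contains the space $W_k$ of polynomials of degree less than $k$. Let $\nu$ be Lebesgue measure on $[-1,0]$ plus counting measure on $\{1,\dots,N\}$, and let $L_k$ consist of the functions orthogonal to $W_k$ in $L^2(\nu)$. For $\varphi\in C_k\setminus\{0\}$, place one root at each sign change, avoiding the points $1,\dots,N$. This gives $q\in W_k$ with $\int q\varphi\,d\nu>0$. Hence $C_k\cap L_k=\{0\}$, and C2) holds.

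Finally, $V$ is eventually constant along a nonzero solution in $C_k$, and for $t\ge1$ the segment $T^t(p)v$ depends continuously on $(p,v)$ in the $C^1$ topology. So Proposition \ref{P:MS} gives C3). Theorems \ref{T1} and \ref{T2} therefore apply.

\subsection{Density}
Write $\pi_jx(t)=(x^j(t),x^{j+1}(t))$. By Proposition \ref{P:MS}(a), two orbits in $\A_g$ whose difference has a time-independent level have different values of $\pi_j$ at every time. We start with an arbitrary element of $\mathcal O$ and make small perturbations.

\smallskip\noindent\emph{Step 1: equilibria.}
By Sard's theorem, adding small constants makes all equilibria in $\overline U$ nondegenerate, hence finite in number. For each $j$, the points $\pi_j\zeta$ of distinct equilibria $\zeta$ are distinct. Near $\pi_j\zeta$, add $\varepsilon(x^j-\zeta^j)$ to the $j$-th equation. In the last equation add also $(e^\varepsilon-1)b\,(x^{N+1}-\zeta^0)$, where $b$ is the coefficient of the delayed term in the linearization at $\zeta$. This shifts all characteristic roots by $\varepsilon$. For small $\varepsilon\ne0$, the equilibria are unchanged and hyperbolic.

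Let $Y\subset\mathcal P$ be the closed subspace of all $g$ such that $g^j$ and $Dg^j$ vanish at every point $\pi_j\zeta$. From now on $g$ denotes a further perturbation, taken in a small ball of $Y$, and $F_g$ denotes the resulting right-hand side. The equilibria and their linearizations do not depend on $g$.

\smallskip\noindent\emph{Step 2: periodic orbits.}
Fix $c\in\mathbb Q$. Consider the functions $y\in C^1(\R/\mathbb Z,\R^{N+1})$ with $y^0(0)=c$, and the map
\[
\mathcal H(y,\tau,g)=y'-\tau F_g\big(y,\,y^0(\cdot-1/\tau)\big)\in C^0(\R/\mathbb Z,\R^{N+1}).
\]
We restrict it to the open set where $\tau>0$, $y$ has minimal period $1$, $|y^j|<R$, and $x(t)=y(t/\tau)$ has $x_0\in U$. The map is $C^1$, and its derivative in $(y,\tau)$ is Fredholm of index $0$.

At a zero, $x$ is a periodic orbit in $\A_g$. By Lemma \ref{L:level}, each $\pi_jx$ traces a simple closed curve once per period and avoids the points $\pi_j\zeta$. The functions $\big(h^j(\pi_jx)\big)_j$, $h\in Y$, are therefore uniformly dense among continuous $\tau$-periodic functions. So $D_g\mathcal H$ has dense range. By Lemma \ref{A:Sard}, for a residual set of $g$ the derivative in $(y,\tau)$ is injective at all zeros, for all rational $c$.

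For such $g$, suppose that a periodic orbit $x$ in $\A_g$ is not hyperbolic. By the spectral gaps at the elements of $\K$, the multipliers of modulus one are among $\mu_{k^-+1},\dots,\mu_k$ for a single $k$. By C4) there are exactly two of them. One equals $1$, and by \eqref{E:det} so does the other. Hence the variational equation has a solution $v$, linearly independent of $\dot x$, with
\[
v(t+\tau)=v(t)+\kappa\,\dot x(t)
\]
for some $\kappa\in\R$.

The component $x^0$ is nonconstant, since otherwise \eqref{E:delay} and \eqref{E:sign} would make all components constant. Shift time so that $x^0(0)$ is rational and $\dot x^0(0)\ne0$. Subtract a multiple of $\dot x$ from $v$ so that $v^0(0)=0$. Direct differentiation shows that
\[
\big(s\mapsto v(\tau s)-\kappa s\,\dot x(\tau s),\ \ -\kappa\big)
\]
is a nonzero element of the kernel of $D_{(y,\tau)}\mathcal H$. This contradiction shows that all periodic orbits are hyperbolic.

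\smallskip\noindent\emph{Step 3: exceptional connections.}
Fix exceptional equilibria $\zeta^\pm$ of the same index $i$, and a smooth function $\bar x$ equal to $\zeta^\pm$ near $\pm\infty$. On the open set of nonconstant $x\in\bar x+W^{1,2}(\R,\R^{N+1})$ with $\sup|x^j|<R$, define
\[
\mathcal H(x,g)=\dot x-F_g\big(x,\,x^0(\cdot-1)\big)\in L^2(\R,\R^{N+1}).
\]
This map is $C^1$, and its zeros are the connections from $\zeta^-$ to $\zeta^+$. By Lemma \ref{A:Fred}, $D_x\mathcal H$ is Fredholm of index $0$.

At a zero, Lemma \ref{L:asym} shows that $x_{t+a}-x_t$ has level $i+1$ for all $t$ and all $a>0$. So each curve $\pi_jx$ is injective on $\R$, and it passes through the points $\pi_j\zeta$ at finitely many times at most. Let $J$ be a compact interval avoiding those times. The curve converges to $\pi_j\zeta^\pm$ at its ends. Hence every continuous function supported in $J$ is a uniform limit of functions $h^j(\pi_jx)$, $h\in Y$, supported in a fixed bounded interval. Thus $D_g\mathcal H$ has dense range in $L^2$.

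By Lemma \ref{A:Sard}, for a residual set of $g$ the operator $D_x\mathcal H$ is injective at all zeros. But $\dot x\ne0$ belongs to its kernel. So there are no zeros.

There are finitely many pairs $\zeta^\pm$. Steps 2 and 3 and Theorem \ref{T2} now show that the system is Morse--Smale for a residual set of small $g\in Y$. This proves density.

\subsection{Openness}
Let $g_n\to g$ in $\mathcal O$, with $g$ Morse--Smale. The attractors are upper semicontinuous in the parameter. A Hausdorff limit of critical elements of $g_n$ is therefore a chain transitive subset of $\A_g$, hence a critical element. By Lemma \ref{A:hyp}, for large $n$ all critical elements of $g_n$ are hyperbolic continuations of those of $g$.

Suppose that infinitely many $g_n$ have an exceptional connection. Such a connection cannot remain in a small neighborhood of a critical element. Cutting it at its visits to these neighborhoods and passing to the limit, we obtain a nonempty chain of connections for $g$ whose two ends are equilibria of the same index. This contradicts \eqref{E:height}. By Theorem \ref{T2}, $g_n$ is Morse--Smale for large $n$, and Theorem \ref{T3} is proved. \qed

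\appendix
\section{Standard results}

The first lemma is the local theory of hyperbolic critical elements; see \cite{HVL,HMO} and the appendices of \cite{CCH,JR2}.

\begin{lemma}\label{A:hyp}
Let $\gamma$ be a hyperbolic critical element.
\begin{itemize}
\item[(a)] $W^u(\gamma)$ is an immersed $C^1$ manifold of dimension $d(\gamma)$, and $W^s_{\rm loc}(\gamma)$ is a $C^1$ manifold of codimension $i(\gamma)$. An orbit that stays in a small neighborhood of $\gamma$ for all negative (positive) times lies in $W^u(\gamma)$ (in $W^s(\gamma)$). The only invariant set in that neighborhood is $\gamma$.
\item[(b)] Each $x\in W^s(\gamma)$ has an asymptotic phase $z_0\in\gamma$, that is, $\Phi_tx-\Phi_tz_0\to0$ exponentially as $t\to+\infty$. The same holds on $W^u(\gamma)$ as $t\to-\infty$.
\item[(c)] A solution of the variational equation along an orbit in $W^s_{\rm loc}(\gamma)$ is tangent to that manifold if it grows subexponentially as $t\to+\infty$. The same holds on $W^u(\gamma)$ as $t\to-\infty$.
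\item[(d)] After a $C^1$-small change of the nonlinearity in \eqref{E:delay}, the only invariant set in a fixed neighborhood of $\gamma$ is a hyperbolic critical element of the same type and index.
\end{itemize}
\end{lemma}

In this paper a \emph{chain transitive set} is a nonempty compact invariant set on which the restricted flow is chain transitive.

\begin{lemma}[\cite{Co,HSZ}]\label{A:Conley}
Consider a flow on a compact metric space.
\begin{itemize}
\item[(a)] The chain recurrent set is a union of chain transitive sets. Limit sets, and Hausdorff limits of chain transitive sets, are chain transitive.
\item[(b)] Suppose that a compact invariant set $Z_0$ has a neighborhood such that every backward orbit staying in it lies in $Z_0$. Then $Z_0$ is an attractor, and it contains every chain transitive set that meets it.
\item[(c)] If an isolated invariant set $\gamma$ is a proper subset of a chain transitive set $\Lambda$, then $\Lambda$ meets both $W^u(\gamma)\setminus\gamma$ and $W^s(\gamma)\setminus\gamma$.
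\end{itemize}
\end{lemma}

\begin{lemma}[Sard--Smale \cite{Sm}]\label{A:Sard}
Let $\mathcal H(y,g)$ be a $C^1$ map from an open subset of a product of separable Banach spaces to a Banach space. Suppose that at every zero, $D_y\mathcal H$ is Fredholm of index $0$ and $D_g\mathcal H$ has dense range, so that $D\mathcal H$ is onto. Then, for a residual set of $g$, the operator $D_y\mathcal H$ is invertible at every zero of $\mathcal H(\cdot,g)$.
\end{lemma}

\begin{lemma}[\cite{MP}]\label{A:Fred}
Let the continuous matrix functions $A_0(t)$ and $A_1(t)$ have limits as $t\to\pm\infty$. Suppose that the two limiting equations $\dot v=A_0^\pm v+A_1^\pm v(\cdot-1)$ are hyperbolic, with $i^\pm$ characteristic roots in the right half-plane. Then $v\mapsto\dot v-A_0v-A_1v(\cdot-1)$ is a Fredholm operator from $W^{1,2}(\R)$ to $L^2(\R)$ of index $i^--i^+$.
\end{lemma}

\end{document}
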